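\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\defi}[1]{\textbf{\emph{#1}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\good}{\mathcal{G}}

\title{A Short Proof for History-Independent Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bender, Kuszmaul, Shi, and Silver: up to $m$ balls, each with two random choices among $n$ bins, can be allocated in a (strongly) history-independent way so that the maximum load is $m/n+O(1)$ with high probability and each update moves $O(\log\log(m/n))$ balls in expectation. Our algorithm makes one first-fit pass over the balls and then orients one sparse graph of leftovers. The analysis treats all $m$ and $n$ at once, and its only tools are Chernoff bounds, Markov's inequality, and union bounds.
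\end{abstract}

\section{Introduction}

A data structure is \defi{history independent} if an observer who inspects it, possibly several times, learns what it stored at those times and nothing else about the operations it has served~\cite{Mic97,NT01}. For problems like the one studied here, this amounts to requiring that the state be a function of the stored set and of random bits fixed in advance~\cite{HHMPR05}. The designer must therefore choose one state for each set, in such a way that each state is good and similar sets receive similar states. This paper gives a simple way to do so for load balancing.

\paragraph{Two-choice load balancing.}
There are $n$ bins and a changing set $S$ of at most $m$ balls. A ball $x$ may be kept only in one of two random bins $h_1(x)$ and $h_2(x)$. Write $\mu=m/n$. An algorithm is judged by its \defi{overload}, which is the maximum load minus $\mu$, and by its \defi{recourse}, which is the number of balls it moves during an insertion or deletion.

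\paragraph{Past work: History-dependent solutions.}
Without deletions, sending each new ball to the lighter of its two bins gives overload $O(\log\log n)$ with high probability, and no ball ever has to move~\cite{ABKU99,BCSV06}. The bucketized cuckoo hashing of Dietzfelbinger and Weidling~\cite{DW07} reaches constant overload by moving balls. In both cases the allocation depends on the order of the operations.

\paragraph{Past work: History-independent solutions.}
Naor, Segev, and Wieder~\cite{NSW08} handled the case $\mu\le 1/2-\Omega(1)$. There, the graph with an edge $\{h_1(x),h_2(x)\}$ for each ball has small components, and each component can be oriented canonically. Bender, Kuszmaul, Shi, and Silver~\cite{BKSS26} obtained overload $O(1)$ and expected recourse $O(\log\log\mu)$ for every $\mu$. We know of no other proof of their theorem.

Their proof has two parts. The first is the Slice and Spread algorithm, which leaves $O(n)$ balls above height $\mu$. Its analysis tracks overfull and underfull bins together, since each kind of error feeds the other. The second and longer part rearranges the excess balls, whose hashes have been examined and are no longer random. It divides the balls into three types, swaps the excess for balls with fresh hashes in two phases, and covers the failed swaps by eighteen further sets of balls. Each resulting graph is split at random and analyzed by Poissonization.

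\subsection{This Paper: One Pass and One Graph}

We prove the same theorem with a different algorithm.

\begin{theorem}[cf.\ the main theorem of \cite{BKSS26}]\label{thm:main}
There is an absolute constant $K$ such that, for all $m$ and $n$, some history-independent two-choice allocation algorithm has the following guarantees. Its expected recourse is $O(\log\log(m/n))$. For every set $S$ of at most $m$ balls and every integer $c\ge1$, its overload on $S$ is at most $K+c$ with probability $1-O_c(n^{-c})$.
\end{theorem}

\paragraph{The algorithm: Fill and Spill.}
We cut each bin into $O(\log\log\mu)$ compartments of rapidly decreasing capacity, one for each \emph{layer}, and we give each ball a random layer. A ball tries its first bin in its own layer, and then its second bin one layer down. If both compartments are full, it goes to a \emph{backyard}, which is oriented one component at a time.

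\paragraph{Why the analysis is short.}
Three observations replace the machinery described above.
\begin{enumerate}
\item Each layer has its own capacity, so we need only an upper bound on the number of balls that spill into it. Losing balls to the backyard can only help, and the bound follows from a one-sided induction (Section~\ref{sec:guests}).
\item An insertion causes a single chain of evictions, with at most one per layer. The chain follows hash values that the algorithm had not read, so it meets the backyard at uniformly random bins (Section~\ref{sec:recourse}).
\item The backyard does not need fresh hashes. A ball enters it only through an event whose probability is exponentially small in the capacity of a compartment, while the number of balls per bin exposed to that event is only polynomial in the capacity. This leaves enough room to condition on both hashes of the balls in a subgraph, so we can count subgraphs directly (Section~\ref{sec:graph}).
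\end{enumerate}

\paragraph{Where the ideas come from.}
Random layers play the role of the round assignments of~\cite{BKSS26}, from which we also take the comparison of two parallel worlds. Oversubscribing the bins on a doubly exponential schedule is due to Lenzen, Parter, and Yogev~\cite{LPY19}, whose balls draw a new bin in every round; Lemma~\ref{lem:layer} is a variant of their count of underfull bins.

The layer-by-layer placement rule, the way of choosing layer probabilities, and the resulting forward eviction chains appear in the braided cuckoo hashing of Krapivin and Kuszmaul~\cite{KK26}. Their layers are disjoint groups of bins, and their two hashes are nonuniform and correlated by design. We must work with uniform independent hashes, so we put the layers inside the bins. Earlier layered tables include~\cite{BK90,FPSS05}.

Backyards come from~\cite{ANS10}, and the canonical orientation of components from~\cite{NSW08}. Bounding the number of surplus edges in a sparse random graph is standard in cuckoo hashing (see~\cite{KMW09}). Our contribution is this combination and its analysis, especially the second and third observations. No result from these papers is used in the proof.

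\section{Preliminaries}

\paragraph{History-independent allocation.}
We use the model of~\cite{BKSS26}. Balls belong to a universe $\mathcal U$, on which we fix a total order called the \defi{canonical order}. The algorithm knows $m$ and $n$. It is given independent, fully random functions $h_1,h_2:\mathcal U\to[n]$ and an independent random string $R$. A \defi{history-independent two-choice allocation algorithm} assigns to each $x\in S$ a bin $A_S(x)\in\{h_1(x),h_2(x)\}$, where the map $A_S$ depends only on $(S,h_1,h_2,R)$.

\paragraph{Recourse.}
Let $S'=S\cup\{x^*\}$, where $x^*\notin S$ and $|S'|\le m$. Passing between $S$ and $S'$, in either direction, has recourse
\[
1+\bigl|\{x\in S: A_S(x)\ne A_{S'}(x)\}\bigr|.
\]
The \defi{expected recourse} of the algorithm is the maximum, over such pairs, of the expectation of this quantity. Since recourse is at least $1$, we read $\log\log\mu$ as $\log_2\log_2(\mu+4)$. Constants hidden by $O(\cdot)$ are absolute, and those hidden by $O_c(\cdot)$ depend only on $c$.

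\paragraph{Balls as edges.}
We view a set of balls as a multigraph on $[n]$ in which ball $x$ is an edge joining $h_1(x)$ and $h_2(x)$. Loops and parallel edges are allowed, and a loop adds $2$ to the degree of its vertex.

\paragraph{Standard bounds.}
We use $\binom{a}{b}\le(ea/b)^b$ and the Chernoff bounds~\cite[Theorem~2.1]{JLR00}: if $X$ is binomial with mean $\lambda>0$, then for all $a\ge0$,
\begin{equation}\label{eq:chernoff}
\Pr[X\le\lambda-a]\le e^{-a^2/(2\lambda)}
\qquad\text{and}\qquad
\Pr[X\ge\lambda+a]\le e^{-a^2/(2\lambda+a)}.
\end{equation}

\section{The Fill and Spill Algorithm}

\subsection{Fill and Spill Overview}

Consider $n$ compartments of capacity $q$, and throw $q+s$ balls per compartment into them at random. If $s$ is much larger than $\sqrt q$, then nearly every slot is filled, and about $s$ balls per compartment spill out. We take $s\approx q^{2/3}$ and catch the spilled balls in a new layer of compartments of capacity $5s$.

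A spilled ball is on its last choice, so it gets priority in the new layer and is very unlikely to be rejected. The spilled balls use only about a fifth of the new layer. We oversubscribe the remaining space with balls that still have both choices, and repeat. After $O(\log\log\mu)$ layers the capacity is constant, and we can afford to leave the last layer partly empty.

\subsection{Fill and Spill Full Description}

\paragraph{Capacities.}
Let $s_0$ be a sufficiently large absolute integer constant, and let $s_{t+1}=\lfloor s_t^{3/2}\rfloor$. Then $s_{t+1}\ge s_t^{4/3}\ge4s_t$. Let $T\ge1$ be the least integer with $5(s_1+\dots+s_T)\ge\lceil\mu\rceil$, so that $T=O(\log\log\mu)$. For each \defi{layer} $t\in\{0,\dots,T\}$, bin $i$ has a \defi{compartment} $(i,t)$ of capacity $q_t$, where
\[
q_t=5s_t\quad(0\le t<T),
\qquad
q_T=\lceil\mu\rceil-(q_1+\dots+q_{T-1}).
\]
Thus $1\le q_T\le5s_T$, and the capacities in a bin add up to $\lceil\mu\rceil+5s_0$.

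\paragraph{Layer assignments.}
We want about $s_t$ balls per bin to spill into each layer $t<T$. The number of balls per bin that start in layer $t$ should therefore be
\[
b_t=q_t+s_{t-1}-s_t\quad(1\le t<T),
\qquad
b_T=q_T+s_{T-1}.
\]
These numbers satisfy
\begin{equation}\label{eq:params}
0<b_t\le6s_t\quad(1\le t\le T)
\qquad\text{and}\qquad
\sum_{r=t+1}^{T}(b_r-q_r)=s_t\quad(0\le t<T).
\end{equation}
Let $M=b_1+\dots+b_T=\lceil\mu\rceil+s_0$, and note that $m\le Mn$. Using $R$, give each $x\in\mathcal U$ an independent layer $\ell(x)\in\{1,\dots,T\}$ with $\Pr[\ell(x)=t]=b_t/M$.

\begin{algorithm}[H]
\caption{Fill and Spill, on input $(S,h_1,h_2,R)$.}
\begin{enumerate}
\item For $t=T,T-1,\dots,0$:
\begin{itemize}
\item \textbf{Apply.} Each $x\in S$ with $\ell(x)=t$ applies to $(h_1(x),t)$ as a \defi{native}. Each ball $x$ spilled from layer $t+1$ applies to $(h_2(x),t)$ as a \defi{guest}.
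\item \textbf{Fill.} Each compartment of layer $t$ lists its guests and then its natives, each group in canonical order. It accepts the first $q_t$ balls on the list (all of them, if there are fewer) into its bin, and rejects the rest.
\item \textbf{Spill.} Rejected natives spill to layer $t-1$. Rejected guests join the \defi{backyard}.
\end{itemize}
\item In each connected component of the backyard, build a spanning tree by scanning the edges in canonical order and keeping those that close no cycle. Root it at its lowest-numbered bin. Place each tree edge in its endpoint farther from the root, and every other edge $x$ in $h_1(x)$.
\end{enumerate}
\end{algorithm}

Layer $0$ has no natives, so every ball ends up in one of its two bins. The allocation depends only on $(S,h_1,h_2,R)$, so the algorithm is history independent.

\paragraph{When hashes are read.}
The value $h_1(x)$ is first read in layer $\ell(x)$. The value $h_2(x)$ is first read in layer $\ell(x)-1$ if $x$ is a guest there, and otherwise it is never read. Suppose we condition on the layer assignments and on all values read above layer $t$. Then the set of applicants to layer $t$ is determined, and they apply to independent, uniformly random compartments of that layer. We call this the \defi{freshness property}.

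\subsection{The Number of Guests}\label{sec:guests}

Fix a set $S$ of at most $m$ balls. Let $G_t$ be the number of guests that apply to layer $t$, and let $\good$ be the event that $G_t\le2s_tn$ for all $t<T$.

\begin{proposition}\label{prop:guests}
For every $c\ge1$, the event $\good$ has probability $1-O_c(n^{-c})$.
\end{proposition}

We first show that an oversubscribed layer wastes few slots.

\begin{lemma}\label{lem:layer}
Let $s\ge s_0$, $1\le q\le5s^{3/2}$, and $N\ge(q+s/2)n$ be integers. Throw at most $N$ balls independently and uniformly into $n$ compartments of capacity $q$. With probability at least $1-e^{-(sn)^{1/12}}$, at most $N-qn+\lfloor n/s\rfloor$ balls are rejected.
\end{lemma}

\begin{proof}
Extra balls cannot reduce the number of rejections, so assume that exactly $N$ are thrown. The number rejected is then $N-qn$ plus the number of empty slots. Suppose that more than $n/s$ slots are empty. Since $q\le s^2$, at least $j=\lceil n/s^3\rceil$ compartments are not full, so some $j$ compartments together receive at most $qj$ balls.

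A fixed set of $j$ compartments receives a binomial number of balls with mean $\lambda\ge(q+s/2)j$. By~\eqref{eq:chernoff}, and because $(\lambda-qj)^2/\lambda$ is increasing for $\lambda\ge qj$, it receives at most $qj$ balls with probability at most
\[
\exp\Bigl(-\frac{(\lambda-qj)^2}{2\lambda}\Bigr)
\le\exp\Bigl(-\frac{js^2}{8q+4s}\Bigr)
\le e^{-j\sqrt s/44}.
\]
There are $\binom nj\le(es^3)^j$ such sets. As $s_0$ is large, the union bound is at most $e^{-js^{1/3}}$. Finally, $j\ge\max(1,n/s^3)\ge(n/s^3)^{1/12}$, so $js^{1/3}\ge(sn)^{1/12}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:guests}]
For counting purposes, add $Mn-|S|$ imaginary balls, which draw layers but take no part in the algorithm. Let $B_t$ be the number of balls, real or imaginary, assigned to layer $t$. Define the surplus above layer $t$ by
\[
D_t=\sum_{r=t+1}^{T}(B_r-q_rn).
\]
Let $t<T$. By~\eqref{eq:params}, $\E[D_t]=s_tn$. Since the total number of balls is fixed, $D_t$ equals a constant minus $B_1+\dots+B_t$. This last sum is zero for $t=0$, and otherwise it is binomial with mean at most $6(s_1+\dots+s_t)n\le8s_tn$. So by~\eqref{eq:chernoff}, except with probability $2e^{-s_tn/66}$,
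\begin{equation}\label{eq:surplus}
s_tn/2\le D_t\le3s_tn/2.
\end{equation}

Condition on layer assignments that satisfy~\eqref{eq:surplus} for all $t<T$. We show for $t=T,T-1,\dots,0$ that, unless an application of Lemma~\ref{lem:layer} fails,
\begin{equation}\label{eq:induction}
G_t\le D_t+L_t,\qquad\text{where } L_t=\sum_{r=t}^{T-1}\lfloor n/s_r\rfloor.
\end{equation}
For $t=T$ both sides are zero. If~\eqref{eq:induction} holds for some $t\ge1$, then the number of applicants to layer $t$ is at most
\[
N:=B_t+D_t+L_t=q_tn+D_{t-1}+L_t,
\]
and $N\ge(q_t+s_{t-1}/2)n$ by~\eqref{eq:surplus}. By the freshness property, Lemma~\ref{lem:layer} applies with $q=q_t$ and $s=s_{t-1}$. It bounds the number of rejections in layer $t$, and hence $G_{t-1}$, by $D_{t-1}+L_t+\lfloor n/s_{t-1}\rfloor=D_{t-1}+L_{t-1}$. This completes the induction.

Since $L_t\le n$, inequalities~\eqref{eq:surplus} and~\eqref{eq:induction} imply $\good$. The total failure probability is at most
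\[
\sum_{t<T}\Bigl(2e^{-s_tn/66}+e^{-(s_tn)^{1/12}}\Bigr)
=\sum_{t<T}O_c\bigl((s_tn)^{-c}\bigr)=O_c(n^{-c}).\qedhere
\]
\end{proof}

\section{The Overload and Recourse of Fill and Spill}

Call a compartment of layer $t$ \defi{crowded} if at least $q_t$ guests apply to it. Let $H=H(S)$ be the multigraph formed by all guests of crowded compartments, whether accepted or rejected. Guests are listed before natives, so only a crowded compartment can reject a guest. Hence \emph{the backyard is a subgraph of $H$}. Let $C(v)$ be the vertex set of the component of bin $v$ in $H$.

Both guarantees follow from the next proposition, which is proved in Section~\ref{sec:graph}.

\begin{proposition}\label{prop:graph}
For every set $S$ of at most $m$ balls:
\begin{enumerate}
\item[(a)] $\E|C(v)|=O(1)$ for every $v\in[n]$.
\item[(b)] For every integer $c\ge1$, with probability $1-O_c(n^{-c})$, every connected subgraph of $H$ consists of a spanning tree and at most $c$ further edges.
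\end{enumerate}
\end{proposition}

\subsection{Bounding Overload}

\begin{proposition}\label{prop:overload}
For every set of at most $m$ balls and every integer $c\ge1$, with probability $1-O_c(n^{-c})$, all loads are at most $\lceil\mu\rceil+5s_0+1+c$.
\end{proposition}

\begin{proof}
The compartments of a bin hold at most $\lceil\mu\rceil+5s_0$ balls. From the backyard, the bin receives at most one tree edge, together with some of the non-tree edges of its own component. In the event of Proposition~\ref{prop:graph}(b), there are at most $c$ of the latter.
\end{proof}

\subsection{Bounding Recourse}\label{sec:recourse}

\begin{proposition}\label{prop:recourse}
The expected recourse of Fill and Spill is $O(T)$.
\end{proposition}

\begin{proof}
Run the algorithm on $S$ (\defi{world 0}) and on $S\cup\{x^*\}$ (\defi{world 1}) with the same randomness. Throughout, $H$ and $C(\cdot)$ refer to world 0.

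\medskip\noindent\textbf{The eviction chain.}
Suppose a compartment is given one extra applicant. It rejects every ball that it rejected before, and at most one more. The additional rejected ball is either the extra applicant or the ball that held the last slot of the full compartment. If this ball is a native, it becomes the only extra applicant to the next layer. If it is a guest, or if there is no such ball, then all lower layers are unaffected.

The two worlds agree above layer $\ell(x^*)$. It follows that they differ along a single chain: in each of some consecutive layers $t=\ell(x^*),\dots,\tau$, world 1 has one extra applicant $z_t$, which applies to a compartment $(w_t,t)$. Here $z_{\ell(x^*)}=x^*$, and each later $z_t$ is the additional native rejected by $(w_{t+1},t+1)$. The last compartment $(w_\tau,\tau)$ may reject one additional guest $y$, which joins the backyard. Apart from the $z_t$ and $y$, every ball is either accepted by the same compartment in both worlds or in the backyard in both worlds.

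\medskip\noindent\textbf{The effect on the backyard.}
Let $V=\bigcup_tC(w_t)$. We claim that if $y$ exists, then both its endpoints lie in $V$. If $y=z_\tau$, its endpoints are $w_{\tau+1}$ and $w_\tau$. Otherwise $y$ is a guest that holds the last slot of $(w_\tau,\tau)$ in world 0. All the balls listed before it are guests too, so this compartment is crowded in world 0. Thus $y$ is an edge of $H$ at $w_\tau$, which proves the claim.

No edge of $H$ leaves $V$, so no backyard edge of either world leaves $V$. Outside $V$ the two backyards have the same components, which are placed identically. Inside $V$, a ball of both backyards can change bins only if it is a tree edge in at least one world, and each world has fewer than $|V|$ tree edges there. The recourse is therefore at most
\begin{equation}\label{eq:recourse}
T+2+2\sum_{t=\tau}^{\ell(x^*)}|C(w_t)|.
\end{equation}

\medskip\noindent\textbf{The chain visits random bins.}
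Condition on the layer assignments and on all hash values read in world 0. This determines $H$, and the unread hash values remain independent and uniform. Now reveal the chain one step at a time. Its first bin is the unread value $h_1(x^*)$. For $t<\ell(x^*)$, the bins revealed so far determine whether $z_t$ exists and which ball it is. If it exists, it is either $x^*$ or a ball that world 0 accepted as a native. In both cases $w_t=h_2(z_t)$ was not read in world 0. Nor was it revealed earlier in the chain, because the second hashes revealed by the chain belong to balls of distinct layers.

So, given $H$ and given that the chain reaches layer $t$, the bin $w_t$ is uniform. By Proposition~\ref{prop:graph}(a),
\[
\E\Bigl[\sum_{t=\tau}^{\ell(x^*)}|C(w_t)|\Bigr]
\le(T+1)\cdot\E\Bigl[\frac1n\sum_{v\in[n]}|C(v)|\Bigr]=O(T).
\]
Together with~\eqref{eq:recourse}, this proves the proposition.
\end{proof}

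\subsection{Analyzing the Graph}\label{sec:graph}

It remains to prove Proposition~\ref{prop:graph}. We show that a fixed graph of small degrees is about as unlikely to appear in $H$ as in a very sparse random graph. For a multigraph $W$ on $[n]$, write $W\subseteq H$ if each edge of $W$ occurs in $H$ with at least the same multiplicity. Set
\[
\delta=\frac1{1000}
\qquad\text{and}\qquad
\Phi(W)=\prod_{i\in[n]}\bigl(2\deg_W(i)\bigr)!\,.
\]

\begin{lemma}\label{lem:subgraph}
Every multigraph $W$ on $[n]$ with $k$ edges satisfies $\Pr[\good\text{ and }W\subseteq H]\le(\delta/n)^k\,\Phi(W)$.
\end{lemma}

\begin{proof}
Number the edges of $W$. There are at most $(Mn)^k$ sequences $x_1,\dots,x_k$ of distinct balls in $S$. For each sequence, the probability that every $x_j$ has the endpoints of the $j$th edge is at most $(2/n^2)^k$. Fix a sequence, and condition on any hash values for these $k$ balls that match $W$ in this way. Let $\mathcal A$ be the event that $\good$ holds and that $x_1,\dots,x_k$ all belong to $H$. It suffices to show that, under this conditioning,
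\begin{equation}\label{eq:target}
\Pr[\mathcal A]\le\Bigl(\frac{\delta}{2M}\Bigr)^k\Phi(W).
\end{equation}

Condition also on the layer assignments. The only compartment where $x_j$ can be a guest is $(h_2(x_j),\ell(x_j)-1)$; call it the \emph{target} of $x_j$. Let $P_t$ be the set of targets in layer $t$, and let $d_p$ be the number of the $x_j$ with target $p$. Let $Y_t$ be the number of guests other than $x_1,\dots,x_k$ that apply to compartments in $P_t$. If $\mathcal A$ occurs, then every target is crowded, so for each $t<T$ we have
\begin{equation}\label{eq:layer-event}
G_t\le2s_tn\qquad\text{and}\qquad Y_t\ge\sum_{p\in P_t}(5s_t-d_p).
\end{equation}

Expose the layers from the top down. The values read above layer $t$ determine $G_t$, and they determine whether~\eqref{eq:layer-event} holds for the higher layers. The freshness property still holds for all balls other than the $x_j$. So, conditioned on any such values with $G_t\le2s_tn$, we have $\E[2^{Y_t}]\le(1+|P_t|/n)^{2s_tn}\le e^{2s_t|P_t|}$. By Markov's inequality, the conditional probability of~\eqref{eq:layer-event} is at most
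\[
\prod_{p\in P_t}e^{2s_t}\,2^{d_p-5s_t}
\le\prod_{p\in P_t}2^{d_p}e^{-s_t}
\le\prod_{p\in P_t}(2d_p)!\,\Bigl(\frac{2}{s_t^2}\Bigr)^{d_p},
\]
where we used $2^5>e^3$ and then $e^s\ge s^{2d}/(2d)!$.

Multiply these bounds over the layers. The numbers $d_p$ for the targets in bin $i$ add up to at most $\deg_W(i)$, so $\prod_p(2d_p)!\le\Phi(W)$. Hence
\[
\Pr[\mathcal A\mid\text{layer assignments}]\le\Phi(W)\prod_{j=1}^k\frac{2}{s_{\ell(x_j)-1}^2}.
\]
Finally, average over the layers $\ell(x_j)$, which are independent of each other and of the hashes. Since $b_t\le6s_{t-1}^{3/2}$ and $s_t\ge4s_{t-1}$, each factor in the product has mean
\[
\sum_{t=1}^T\frac{b_t}{M}\cdot\frac{2}{s_{t-1}^2}
\le\frac{12}{M}\sum_{t\ge0}\frac1{\sqrt{s_t}}
\le\frac{24}{M\sqrt{s_0}}
\le\frac{\delta}{2M},
\]
as $s_0$ is large. This proves~\eqref{eq:target}.
\end{proof}

The proposition now follows from the usual counts for a sparse random graph.

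\begin{proof}[Proof of Proposition~\ref{prop:graph}]
(a) Every vertex of $C(v)$ is the end of a simple path in $H$ that starts at $v$. There are at most $n^k$ possible paths $W$ from $v$ with $k$ edges, and each has $\Phi(W)\le(4!)^k=24^k$. By Lemma~\ref{lem:subgraph} and Proposition~\ref{prop:guests},
\[
\E|C(v)|\le n\Pr[\good\text{ fails}]+\sum_{k\ge0}(24\delta)^k=O(1).
\]

(b) Suppose that $H$ contains a tree together with $c+1$ further edges on the same vertices. In this subgraph, delete vertices of degree $1$ for as long as there are any. What remains is a multigraph $W\subseteq H$ with some number $u\ge1$ of vertices, $k=u+c$ edges, and minimum degree at least $2$. Its degrees add up to $2u+2c$. So at most $2c$ of them exceed $2$, and none exceeds $2c+2$. Therefore $\Phi(W)\le24^u\bigl((4c+4)!\bigr)^{2c}=O_c(24^u)$.

There are $\binom nu\le(en/u)^u$ choices for the vertices of $W$. Its edges form a multiset of $k$ out of at most $u^2$ pairs, which gives at most $\binom{u^2+k}{k}\le(2eu)^k$ choices. By Lemma~\ref{lem:subgraph}, the probability that $\good$ holds and $H$ contains such a $W$ is at most
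\[
\sum_{u\ge1}\Bigl(\frac{en}{u}\Bigr)^u\Bigl(\frac{2eu\delta}{n}\Bigr)^{u+c}O_c(24^u)
=O_c(n^{-c})\sum_{u\ge1}u^c(48e^2\delta)^u
=O_c(n^{-c}),
\]
because $48e^2\delta<1/2$. By Proposition~\ref{prop:guests}, $\good$ fails with probability $O_c(n^{-c})$ as well.
\end{proof}

\subsection{Proving Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fill and Spill is a history-independent two-choice algorithm, and it does not depend on $c$. Its expected recourse is $O(T)=O(\log\log(m/n))$ by Proposition~\ref{prop:recourse}. Proposition~\ref{prop:overload} gives the overload bound with $K=5s_0+2$.
\end{proof}

\section{Conjectures and Open Questions}

Bender, Kuszmaul, Shi, and Silver conjecture that a history-independent algorithm with constant overload must have expected recourse $\Omega(\log\log\mu)$~\cite{BKSS26}. Our proof leaves this open. The term $\log\log\mu$ enters it only as the number of layers, and a much faster schedule does not seem available: a layer of capacity $q$ that wastes few slots spills at least on the order of $\sqrt q$ balls per bin.

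We have made no attempt to optimize $s_0$, and the constant $K$ that the proof gives is very large. It would be interesting to know whether the same recourse is possible with maximum load $\lceil m/n\rceil+1$.

\begin{thebibliography}{99}

\bibitem{ANS10}
Y.~Arbitman, M.~Naor, and G.~Segev.
Backyard cuckoo hashing: Constant worst-case operations with a succinct representation.
In \emph{FOCS}, 2010.

\bibitem{ABKU99}
Y.~Azar, A.~Z. Broder, A.~R. Karlin, and E.~Upfal.
Balanced allocations.
\emph{SIAM Journal on Computing}, 29(1), 1999.

\bibitem{BKSS26}
M.~A. Bender, W.~Kuszmaul, E.~Shi, and R.~Silver.
History-independent load balancing.
arXiv:2602.11953, 2026.

\bibitem{BCSV06}
P.~Berenbrink, A.~Czumaj, A.~Steger, and B.~V\"ocking.
Balanced allocations: The heavily loaded case.
\emph{SIAM Journal on Computing}, 35(6), 2006.

\bibitem{BK90}
A.~Z. Broder and A.~R. Karlin.
Multilevel adaptive hashing.
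In \emph{SODA}, 1990.

\bibitem{DW07}
M.~Dietzfelbinger and C.~Weidling.
Balanced allocation and dictionaries with tightly packed constant size bins.
\emph{Theoretical Computer Science}, 380(1--2), 2007.

\bibitem{FPSS05}
D.~Fotakis, R.~Pagh, P.~Sanders, and P.~G. Spirakis.
Space efficient hash tables with worst case constant access time.
\emph{Theory of Computing Systems}, 38(2), 2005.

\bibitem{HHMPR05}
J.~D. Hartline, E.~S. Hong, A.~E. Mohr, W.~R. Pentney, and E.~C. Rocke.
Characterizing history independent data structures.
\emph{Algorithmica}, 42(1), 2005.

\bibitem{JLR00}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem{KMW09}
A.~Kirsch, M.~Mitzenmacher, and U.~Wieder.
More robust hashing: Cuckoo hashing with a stash.
\emph{SIAM Journal on Computing}, 39(4), 2010.

\bibitem{KK26}
A.~Krapivin and W.~Kuszmaul.
Optimal worst-case open addressing: Braided cuckoo hashing.
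arXiv:2610.33229, 2026.

\bibitem{LPY19}
C.~Lenzen, M.~Parter, and E.~Yogev.
Parallel balanced allocations: The heavily loaded case.
In \emph{SPAA}, 2019. arXiv:1904.07532.

\bibitem{Mic97}
D.~Micciancio.
Oblivious data structures: Applications to cryptography.
In \emph{STOC}, 1997.

\bibitem{NSW08}
M.~Naor, G.~Segev, and U.~Wieder.
History-independent cuckoo hashing.
In \emph{ICALP}, 2008.

\bibitem{NT01}
M.~Naor and V.~Teague.
Anti-persistence: History independent data structures.
In \emph{STOC}, 2001.

\end{thebibliography}

\end{document}
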